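# Algebraic cobordism and MGL without the Hopkins–Morel theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Levine's theorem that $\Omega_*(X)\to \mathrm{MGL}'_{2*,*}(X)$ is an isomorphism for every quasi-projective scheme $X$ over a field of characteristic zero. The proof does not use the Hopkins–Morel theorem, the motivic Steenrod algebra, or the slice filtration. It rests on a blow-up argument showing that motivic spectra embed fully faithfully into presheaves on the ordinary category of smooth projective varieties.

## 1. Introduction

Fix a field $k$ of characteristic zero. Let $\Omega_*$ be the algebraic cobordism of Levine and Morel. For $X$ closed in a smooth quasi-projective variety $M$ of dimension $d$, put $\mathrm{MGL}'_{p,n}(X)=\mathrm{MGL}_X^{2d-p,d-n}(M)$. The comparison map $\vartheta$ sends a cobordism cycle $[f:Y\to X]$ to $f_*(1)$.

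**Theorem A** (Levine [L1]). *For every quasi-projective $k$-scheme $X$, the map $\vartheta:\Omega_*(X)\to \mathrm{MGL}'_{2*,*}(X)$ is an isomorphism.*

### Previous work

Levine uses the Hopkins–Morel spectral sequence to find generators of $\mathrm{MGL}^{2n,n}$ and $\mathrm{MGL}^{2n-1,n}$ of function fields. He then computes the boundary map of the localization sequence, using Chern classes with supports and the cobordism classes of normal crossing divisors.

The spectral sequence comes from the Hopkins–Morel equivalence $\mathrm{MGL}/(a_1,a_2,\dots)\simeq H\mathbb Z$, proved by Hoyois [Ho], and from Spitzweck's computation of slices [Sp]. Hoyois's proof uses Voevodsky's determination of the motivic Steenrod algebra, motivic Landweber exactness, and Morel's computation of the zeroth stable stem. The generalizations of Theorem A in [LT] rest on the same equivalence.

Recently Tausendpfund [T] reproved the equivalence at a prime $p$, over fields containing all $p$-power roots of unity. His proof uses normed spectra, power operations and the norm residue theorem. Bachmann and Hopkins [BH] extended the equivalence to all base schemes. I know of no earlier proof of Theorem A that avoids it.

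### What is new

We prove Theorem A in full, without the Hopkins–Morel equivalence and without any result of [L1]. Both halves of the earlier proof are removed: we compute neither the MGL-cohomology of function fields nor the boundary map. They are replaced by the following theorem, which to my knowledge is new.

Let $\mathrm{Sm}$ be the category of smooth quasi-projective $k$-schemes, and let $\mathcal V$ be the full subcategory of projective ones. Call a presheaf of spectra on $\mathrm{Sm}$ *motivic* if it is $\mathbb A^1$-invariant and satisfies Nisnevich excision, including vanishing on $\emptyset$. Motivic presheaves form the stable $\infty$-category $\mathrm{SH}^{S^1}(k)$. Let $R$ denote restriction of presheaves from $\mathrm{Sm}$ to $\mathcal V$, and let $\Lambda$ be its left adjoint, left Kan extension.

**Theorem B.** *If $E$ is motivic, then $\Lambda RE\to E$ is an $\mathbb A^1$-localization. That is, for every $\mathbb A^1$-invariant presheaf of spectra $G$, the map*
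$$\operatorname{map}(E,G)\to \operatorname{map}(\Lambda RE,G)=\operatorname{map}(RE,RG)$$
*is an equivalence. In particular, $R$ is fully faithful on $\mathrm{SH}^{S^1}(k)$.*

The proof (§3) uses only resolution of singularities and homotopy purity.

Theorem B lets us construct motivic spectra, and maps between them, from data on smooth projective varieties (§4). We apply this twice.

* The cokernel of $\vartheta$ fits into a quotient spectrum of MGL. The Thom classes die in this quotient, so it is zero (§5).
* The theory $\Omega^*$ is itself represented on $\mathcal V$ by an oriented ring spectrum. The universal property of MGL then gives a left inverse of $\vartheta$ (§6).

Localization extends the result to all $X$ (§7). As by-products we recover $\mathrm{MGL}^{2*,*}(k)=\mathbb L$, the Lazard ring, and the vanishing of $\mathrm{MGL}^{p,q}$ on smooth varieties for $p>2q$. We do not reprove the Hopkins–Morel equivalence itself.

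### Borrowed ideas

The blow-up in §3 is a variant of deformation to the normal cone. The telescope used there follows Morel's construction of $\mathbb A^1$-localization [Mo]. Lemma 2 is a standard fact about Bondarko's Chow $t$-structure [Bo], and the truncation in §5 is modelled on the Chow $t$-structure of [BKWX]. Lemma 5 is a form of the Riemann–Roch argument of Panin and Smirnov [Pa]. Induction on dimension in Borel–Moore homology is Levine's idea.

Haine and Pstrągowski [HP] describe motivic spectra as sheaves on a category of pure motives, whose morphisms are those of $\mathrm{SH}(k)$. Theorem B differs in that it uses only morphisms of varieties.

## 2. Conventions and quoted results

Limits and colimits of spectra are homotopy limits and colimits. We regard an abelian group as a spectrum concentrated in degree $0$, and we omit $\Sigma^\infty$. Projective bundles parametrize lines. Smooth divisors *cross normally* if all their intersections are empty or smooth of the expected codimension.

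We quote the following results. None depends on the Hopkins–Morel theorem.

**(Q1) Resolution** (Hironaka; see [K, Theorem 10.45]). Let $V$ be a smooth dense open subset of a reduced projective scheme $Y$, with a possibly empty strict normal crossing divisor $H\subset V$. There is a birational morphism $X\to Y$ with $X\in\mathcal V$, an isomorphism over $V$, such that $X\setminus V$ is a divisor and $(X\setminus V)\cup\overline H$ has strict normal crossings.

**(Q2) Purity** [MV, Theorem 3.2.23]. For a smooth closed subscheme $Z$ of a smooth scheme $X$, there is an equivalence $X/(X\setminus Z)\simeq \mathrm{Th}(N_{Z/X})$. It is given by a zigzag that is natural for transversal maps of pairs.

**(Q3) Chow motives** [V, Proposition 2.1.4 and Corollary 4.2.6]. In Voevodsky's category $\mathrm{DM}^{\mathrm{eff}}(k)$, the motives $M(X)$ with $X\in\mathcal V$ are compact. The full subcategory they form is the category of Chow correspondences of degree zero, compatibly with graphs of morphisms. For $X,Y\in\mathcal V$ and $i>0$, we have $\operatorname{Hom}(M(X),M(Y)[i])=0$.

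**(Q4) The theory $\Omega$** [LM, in particular Theorems 3.2.7, 4.3.7 and 4.5.1].

* On $\mathrm{Sm}$, $\Omega^*$ is an oriented cohomology theory. The class of a transversal zero locus is the top Chern class.
* The group $\Omega_*(X)$ is generated by projective morphisms from smooth varieties to $X$.
* The ring $\Omega^*(k)$ is the Lazard ring $\mathbb L$. If $I\subset \mathbb L$ is the ideal of elements of negative degree, then $\Omega^*/I\Omega^*=\mathrm{CH}^*$ as oriented theories.
* For $Z$ closed in $X$, the sequence $\Omega_*(Z)\to\Omega_*(X)\to\Omega_*(X\setminus Z)\to0$ is exact.

**(Q5) The spectrum MGL.**

(a) By definition, $\mathrm{MGL}=\operatorname{colim}_m\Sigma^{-2m,-m}\mathrm{Th}(\gamma_m)$, where $\gamma_m$ is the universal rank $m$ quotient bundle on the Grassmannian of $k^{2m}$. The maps to the colimit are the Thom classes $t_m$. Under $\mathrm{Th}(\gamma_m)\simeq\mathbb P(\gamma_m\oplus\mathcal O)/\mathbb P(\gamma_m)$, the class $t_m$ pulls back to the class of the zero section in $\mathbb P(\gamma_m\oplus\mathcal O)$.

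(b) An *orientation* of a commutative ring spectrum $E$ is a reduced class in $E^{2,1}(\mathbb P^\infty)$ that restricts on $\mathbb P^1$ to the suspension of $1$. The class $c_1(\mathcal O(1))$ orients MGL. Every orientation of $E$ is its image under a ring map $\mathrm{MGL}\to E$ [PPR].

(c) For smooth $X$, we have $\mathrm{MGL}^{p,q}(X)=0$ if $p>q+\dim X$. This is Morel's stable connectivity theorem [Mo], applied to the Thom spaces in (a). See [Ho, Corollary 2.4 and Lemma 3.1] for the short deduction.

**(Q6) The comparison map** [L2]. The theory $\mathrm{MGL}^{*,*}$ is graded commutative. It has projective push-forwards satisfying the projection formula and transversal base change. The theory $\mathrm{MGL}'_{*,*}$ has long exact localization sequences, natural for projective push-forward. The map $\vartheta$ commutes with projective push-forward and with restriction to open subsets. On $\mathrm{Sm}$ it is a morphism of oriented cohomology theories.

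## 3. Proof of Theorem B

We first record an algebraic version of the stable triviality of the tangent bundle of the 2-sphere.

**Lemma 1.** *The inclusion $\iota:\mathrm{Th}(\mathcal O(-2)|_{1})\to\mathrm{Th}(\mathcal O_{\mathbb P^1}(-2))$ of the fibre over $1$ has a retraction in $\mathrm{SH}^{S^1}(k)$.*

*Proof.* The Thom space of a line bundle $L$ on $C$ is the cofibre of $(L\setminus0)_+\to C_+$. Since $L\setminus 0\cong L^{-1}\setminus0$ over $C$, we may replace $\mathcal O(-2)$ by $\mathcal O(2)$. This is the normal bundle of the diagonal $\Delta\subset\mathbb P^1\times\mathbb P^1$.

Let $C$ be $\{1\}$ or $\mathbb P^1$, and put $Y=(C\times\mathbb P^1)\setminus\Delta$. By purity, $\mathrm{Th}(\mathcal O(2)|_C)$ is the cofibre of the first map in
$$Y_+\to(C\times\mathbb P^1)_+\to C_+ .$$
The composite is an equivalence, because $Y\to C$ is an $\mathbb A^1$-bundle. Stably, the cofibre of the first map is therefore the fibre of the second. This fibre is $C_+\wedge F$, where $F=\operatorname{fib}(\mathbb P^1_+\to S^0)$.

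These identifications are natural in $C$. So $\iota$ becomes $\{1\}_+\wedge F\to\mathbb P^1_+\wedge F$, and $\mathbb P^1\to\{1\}$ gives a retraction. ∎

### The boundary presheaf

A *compactification* of $V\in\mathrm{Sm}$ is a dense open immersion $V\subset\overline V$ with $\overline V\in\mathcal V$. Given $g:V\to Y$ with $Y\in\mathcal V$, an extension of $g$ to a compactification is unique if it exists. The compactifications to which $g$ extends form a nonempty cofiltered poset, by (Q1) applied to closures of graphs. Compactifications are therefore cofinal in the colimit defining $\Lambda$, and
$$\Lambda F(V)=\operatorname{colim}_{\overline V}F(\overline V).\tag{1}$$
This colimit is filtered.

Fix a motivic presheaf $E$ and an $\mathbb A^1$-invariant presheaf $G$. Put $B=\operatorname{fib}(\Lambda RE\to E)$. We must show that $\operatorname{map}(B,G)=0$.

For $D$ closed in $X$, write $E_D(X)=\operatorname{fib}(E(X)\to E(X\setminus D))$. Suppose that $X\in\mathcal V$ and that $V\subset X\setminus D$ is open. Since $\Lambda RE(X)=E(X)$, restriction to $V$ gives a map
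$$E_D(X)\to B(V),\tag{2}$$
natural in the triple $(X,X\setminus D,V)$. By (1), these maps give an equivalence
$$\operatorname{colim}_{\overline V}E_{\overline V\setminus V}(\overline V)\simeq B(V).\tag{3}$$

We also need relative cohomology. Let $H=(H_1,\dots,H_m)$ be smooth divisors crossing normally in $X$. Put $H_J=\bigcap_{j\in J}H_j$, with $H_\emptyset=X$. For a presheaf $F$, let $F(X;H)$ be the total fibre of the cube $J\mapsto F(H_J)$. Define $E_D(X;H)$ in the same way from $J\mapsto E_{D\cap H_J}(H_J)$. Adding one more divisor $H'$ gives a fibre sequence
$$F(X;H,H')\to F(X;H)\to F(H';H\cap H'),$$
and likewise with supports.

### Step 1. Reduction to killing individual classes

The *faces* of $U\times\mathbb A^n$ are the $2n$ divisors $t_i=0$ and $t_i=1$. Put
$$B_n(U)=B(U\times\mathbb A^n;\text{faces}),\qquad P_n(U)=\operatorname{fib}\big(B_n(U\times\mathbb A^1)\to B_n(U\times 0)\big).$$
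Then $B_0=B$. Since $B(\emptyset)=0$, restriction to $1\in\mathbb A^1$ gives a fibre sequence
$$B_{n+1}\to P_n\to B_n\xrightarrow{\ \delta\ }\Sigma B_{n+1}.\tag{4}$$

Multiplication $\mathbb A^1\times\mathbb A^1\to\mathbb A^1$ gives an $\mathbb A^1$-homotopy between the zero map and the identity of $P_n$. Hence $\operatorname{map}(P_n,G)=0$, and
$$\operatorname{map}(B,G)\simeq\operatorname{map}(\operatorname{colim}_n\Sigma^nB_n,\,G).$$
It therefore suffices to show that every class $\beta\in\pi_*B_n(U)$ is killed by some iterate of $\delta$.

### Step 2. Every class is carried by finitely many divisors

Fix $U$, and put $V=U\times\mathbb A^n$. Consider the following data:

* a scheme $X\in\mathcal V$ containing $V$ as an open subset;
* smooth divisors $H_1,\dots,H_{2n},D_1,\dots,D_r$ crossing normally in $X$, such that the $H_j\cap V$ are the faces of $V$ and $D=\bigcup D_i$ is disjoint from $V$.

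We do not require $D$ to be all of $X\setminus V$. By (2), there is a map $E_D(X;H)\to B_n(U)$. We say that the classes in its image on homotopy groups are *carried by* $D_1,\dots,D_r$.

Every $\beta\in\pi_*B_n(U)$ arises in this way. To see this, consider the compactifications $X$ of $V$ in which $D=X\setminus V$ and the closures $H_j$ of the faces together form a strict normal crossing divisor. By (Q1), these are cofinal among all compactifications of $V$.

For such an $X$, the scheme $H_J$ is a compactification of $V_J=H_J\cap V$. As $X$ varies, the $H_J$ are cofinal among the compactifications of $V_J$. Indeed, if $V_J\ne\emptyset$, there is a coordinate retraction $V\to V_J$. For any compactification $\overline{V_J}$, the map $V\to\overline{V_J}$ extends to some $X$, and then restricts to $H_J\to\overline{V_J}$.

Thus (3) gives $\operatorname{colim}_XE_{D\cap H_J}(H_J)\simeq B(V_J)$ for every $J$. Taking total fibres, we get $\operatorname{colim}_XE_D(X;H)\simeq B_n(U)$. The colimit is filtered, so $\beta$ comes from some $X$.

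### Step 3. Removing a divisor

**Claim.** *Suppose that $\beta\in\pi_*B_n(U)$ is carried by $D_1,\dots,D_r$, with $r\geq1$.*

(a) *The class $\delta\beta$ is carried by $r$ divisors, the last of which has trivial normal bundle.*

(b) *If $D_r$ has trivial normal bundle, then $\delta\beta$ is carried by $r-1$ divisors.*

A class carried by no divisors is zero. So the Claim gives $\delta^{2r}\beta=0$, which proves Theorem B.

*Proof of the Claim.* Let $\alpha\in\pi_*E_D(X;H)$ represent $\beta$. Put $Z=D_r$ and $D'=D_1\cup\dots\cup D_{r-1}$, and let $N$ be the normal bundle of $Z$. Consider
$$W=\mathrm{Bl}_{Z\times\{0,2\}}(X\times\mathbb P^1)\xrightarrow{\ p\ }X .$$
Let $\widetilde Z,W_0,W_1,W_\infty$ be the strict transforms of $Z\times\mathbb P^1$, $X\times0$, $X\times1$ and $X\times\infty$. They have the following properties.

* The scheme $W$ contains $V\times\mathbb A^1$ as an open subset. We have $W_1=X$, and $W_\infty$ has trivial normal bundle.
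* The divisor $\widetilde Z\cong Z\times\mathbb P^1$ meets $W_1$ in $Z$ and is disjoint from $W_0$. It meets the exceptional divisor in $Z\times\{0,2\}$, so its normal bundle is $N\boxtimes\mathcal O(-2)$.
* These four divisors, the $p^{-1}H_j$, and the $p^{-1}D_i$ for $i<r$ cross normally.

For the last point, work étale locally on $X$ near $Z$. There $W$ is the product of an affine space with the blow-up of $\mathbb A^1\times\mathbb P^1$ at $(0,0)$ and $(0,2)$. The four divisors come from this surface, and the others come from coordinate hyperplanes of the affine space.

Define a closed subset $T\subset W$ and a curve $C$ by

* $T=p^{-1}D'\cup W_\infty$ and $C=\mathbb A^1$ in case (a);
* $T=p^{-1}D'$ and $C=\mathbb P^1$ in case (b).

Put $S=T\cup\widetilde Z$. Then $S$ is disjoint from $V\times\mathbb A^1$, and
$$S\cap W_1=D,\qquad T\cap W_1=D',\qquad S\setminus T=(Z\setminus D')\times C.$$
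By (2), the fibre sequence
$$E_S(W;p^{-1}H,W_0,W_1)\to E_S(W;p^{-1}H,W_0)\to E_D(X;H)\tag{5}$$
maps to the fibre sequence (4) evaluated on $U$. So $\delta\beta$ is the image of the boundary $\partial\alpha$ in (5).

It suffices to lift $\partial\alpha$ to a class with supports in $T$. Equivalently, we must show that $\partial\alpha$ restricts to zero on $W\setminus T$. This holds if the second map of (5), formed on $W\setminus T$, is surjective on homotopy groups. Since $\widetilde Z$ misses $W_0$, we may omit $W_0$ there. The map in question is then
$$\rho:E_{\widetilde Z\setminus T}(W\setminus T;p^{-1}H)\to E_{Z\setminus D'}(X\setminus D';H),$$
where the divisors are restricted to the indicated open sets.

Put $Z_J=(Z\setminus D')\cap H_J$. By purity, $\rho$ is obtained by applying $E$ to the map of cubes
$$\mathrm{Th}(N|_{Z_J})\to\mathrm{Th}\big(N|_{Z_J}\boxtimes\mathcal O(-2)|_C\big)$$
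given by the fibre over $1\in C$, and then taking total fibres.

In case (a), $\mathcal O(-2)$ is trivial on $C=\mathbb A^1$. Each of these maps is then an $\mathbb A^1$-equivalence, so $\rho$ is an equivalence.

In case (b), a trivialization of $N$ identifies the map of cubes with $(Z_J)_+\wedge\iota$. By Lemma 1, it has a stable retraction that is natural in $J$. So $\rho$ has a section.

In both cases $\rho$ is surjective on homotopy groups. This proves the Claim and Theorem B. ∎

## 4. Modules over $\Omega$ extend to motivic presheaves

Call a presheaf of spectra on $\mathcal V$ *extendable* if it is equivalent to $RE$ for some motivic $E$.

Motivic presheaves are defined by finite limit conditions on spectra. They are therefore closed under objectwise limits and colimits. The functor $R$ preserves limits and colimits, and by Theorem B it is fully faithful on motivic presheaves. It follows that
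$$\textit{extendable presheaves are closed under limits, colimits, shifts and extensions.}\tag{6}$$

**Lemma 2.** *Let $A$ be an additive contravariant functor from Chow correspondences of degree zero to abelian groups. Then the underlying presheaf on $\mathcal V$ is extendable.*

*Proof.* For $K\in\mathrm{DM}^{\mathrm{eff}}(k)$ and $X\in\mathcal V$, put $h_iK(X)=\operatorname{Hom}(M(X)[i],K)$. Suppose that $K$ is a sum of motives $M(Y)$ with $Y\in\mathcal V$. By (Q3), $h_iK=0$ for $i<0$, and $h_0K$ is the corresponding sum of representable functors.

Present $A$ as the cokernel of a map between sums of representable functors. Let $K_0$ be the cone of the corresponding map of motives. Then $h_0K_0=A$, and $h_iK_0=0$ for $i<0$.

For $m\ge1$, let $K_m$ be the cone of the sum of all maps $M(Y)[m]\to K_{m-1}$ with $Y\in\mathcal V$. This kills $h_m$ and leaves $h_i$ unchanged for $i<m$. By compactness, $K=\operatorname{colim}K_m$ has $h_0K=A$ and $h_iK=0$ for $i\neq0$. So the motivic presheaf $U\mapsto\operatorname{map}(M(U),K)$ restricts to $A$. ∎

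Cobordism correspondences $c\in\Omega^*(X\times Y)$ between objects of $\mathcal V$ compose by the usual pull-back, product and push-forward formula. An *$\Omega$-module* is a family of graded $\mathbb L$-modules $A^*(X)$, for $X\in\mathcal V$, with an associative, unital, $\mathbb L$-bilinear action
$$\Omega^{\dim Y+j}(X\times Y)\times A^n(Y)\to A^{n+j}(X).$$
Dimensions are taken componentwise. Graphs of morphisms make each $A^n$ a presheaf on $\mathcal V$. Call $A$ *bounded* if, for each $X$, we have $A^n(X)=0$ for all large $n$.

We need three examples.

1. The theory $\Omega^*$ itself, which vanishes in degrees greater than $\dim X$.
2. The theory $\mathrm{MGL}^{2*-i,*}$, for a fixed integer $i$. A correspondence $c$ acts by $a\mapsto p_{X*}(\vartheta(c)\cdot p_Y^*a)$. This is an action by (Q6), and the module is bounded by (Q5c).
3. The cokernel of $\vartheta:\Omega^*\to\mathrm{MGL}^{2*,*}$, which is a map of $\Omega$-modules.

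**Proposition 3.** *If $A$ is a bounded $\Omega$-module, then every $A^n$ is extendable.*

*Proof.* Each $I^jA$ is a submodule of $A$. Correspondences act on $I^jA/I^{j+1}A$ through $\Omega^*/I\Omega^*=\mathrm{CH}^*$. So $(I^jA/I^{j+1}A)^n$ is extendable by Lemma 2. By (6) and induction on $j$, so is $(A/I^jA)^n$.

The ideal $I^j$ lies in degrees at most $-j$. Since $A$ is bounded, for each $X$ we have $(I^jA)^n(X)=0$ for large $j$. Thus the tower $(A/I^jA)^n$ is eventually constant on each $X$, and its limit is $A^n$. Now apply (6) again. ∎

## 5. Surjectivity for smooth projective varieties

**Proposition 4.** *For $X\in\mathcal V$, the map $\vartheta:\Omega^n(X)\to\mathrm{MGL}^{2n,n}(X)$ is surjective, and $\mathrm{MGL}^{p,n}(X)=0$ for $p>2n$.*

*Proof.* For a presheaf $F$, put
$$\omega F(X)=\operatorname{fib}\big(F(X\times\mathbb P^1)\to F(X\times\infty)\big).$$
An object of $\mathrm{SH}(k)$ is a sequence $(E_n)_{n\in\mathbb Z}$ of motivic presheaves with equivalences $E_n\simeq\omega E_{n+1}$. In this description, $E^{2n-i,n}(X)=\pi_iE_n(X)$.

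Let $\mathcal S$ be the analogous category of sequences of arbitrary presheaves of spectra on $\mathcal V$. The functor $R$ commutes with $\omega$. By Theorem B, it identifies $\mathrm{SH}(k)$ with the full subcategory of $\mathcal S$ of sequences with extendable terms.

The spectrum $\omega F(X)$ is a natural direct summand of $F(X\times\mathbb P^1)$. So $\omega$ commutes with objectwise Postnikov truncation, and it is exact on presheaves of abelian groups. In particular, objects of $\mathcal S$ can be truncated termwise.

Let $h=c_1(\mathcal O_{\mathbb P^1}(1))$. The structure isomorphism $\mathrm{MGL}^{2n,n}\to\omega\,\mathrm{MGL}^{2n+2,n+1}$ is $x\mapsto x\times h$. The same formula gives $\Omega^n\cong\omega\Omega^{n+1}$, by the projective bundle formula. Hence $\operatorname{coker}\vartheta$ is an object of $\mathcal S$. In $\mathcal S$, define
$$G=\operatorname{fib}\big(\tau_{\ge0}R\,\mathrm{MGL}\to\operatorname{coker}\vartheta\big),\qquad Q=\operatorname{cofib}\big(G\to R\,\mathrm{MGL}\big).$$
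The quotient map $q:R\,\mathrm{MGL}\to Q$ is surjective on all homotopy presheaves, and
$$\pi_iQ_n=\begin{cases}0,&i>0,\\ \operatorname{coker}(\Omega^n\to \mathrm{MGL}^{2n,n}),&i=0,\\ \mathrm{MGL}^{2n-i,n},&i<0.\end{cases}$$
We must show that $Q=0$.

By Proposition 3, every $\pi_iQ_n$ is extendable. By (6), so is every $\tau_{\geq-m}Q_n$, and so is $Q_n=\operatorname{colim}_m\tau_{\ge-m}Q_n$. Therefore $q$ extends to a morphism $\mathrm{MGL}\to Q$ in $\mathrm{SH}(k)$.

Consider the exact sequence
$$Q^{2m-1,m}(\mathbb P(\gamma_m))\to Q^{2m,m}(\mathrm{Th}(\gamma_m))\to Q^{2m,m}(\mathbb P(\gamma_m\oplus\mathcal O)).$$
The left group is zero, because $\pi_1Q_m=0$ on $\mathcal V$. The image of $q(t_m)$ in the right group is zero, because the class of the zero section lies in the image of $\vartheta$. Hence $q(t_m)=0$ for every $m$.

By (Q5a) and compactness of $X_+$, every class in $\mathrm{MGL}^{*,*}(X)$ factors through a suspension of some $t_m$. So $q$ kills every such class. For $X\in\mathcal V$, the map $q$ is also surjective on these groups. Hence $Q=0$. ∎

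## 6. Injectivity for smooth projective varieties

**Lemma 5.** *Let $\theta$ be an endomorphism of the presheaf of graded rings $\Omega^*$ on $\mathcal V$. If $\theta$ fixes $c_1(\mathcal O(1))\in\Omega^1(\mathbb P^m)$ for every $m$, then $\theta$ is the identity.*

*Proof.* We show in turn that $\theta$ fixes Chern classes, classes of smooth subvarieties, and all cobordism cycles.

*Chern classes.* By naturality, $\theta$ fixes $c_1$ of every globally generated line bundle. On $\mathbb P^m\times\mathbb P^m$, we have $c_1(\mathcal O(1,1))=F(x,y)$, where $x,y$ are the hyperplane classes and $F$ is the formal group law. By the projective bundle formula, $\theta$ fixes the coefficients of $F$. These generate $\mathbb L$, so $\theta$ is $\mathbb L$-linear.

Every line bundle has the form $L_1\otimes L_2^{-1}$ with $L_1,L_2$ very ample. So $\theta$ fixes every first Chern class. By the splitting principle, it fixes all Chern classes.

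*Smooth subvarieties.* Let $Y\subset X$ be a closed immersion in $\mathcal V$, with normal bundle $N$. Put $W=\mathrm{Bl}_{Y\times0}(X\times\mathbb P^1)$. Its fibre over $0$ is the sum of the smooth divisors $P=\mathbb P(N\oplus\mathcal O)$ and $X'=\mathrm{Bl}_YX$. Let $\widetilde Y\subset W$ be the strict transform of $Y\times\mathbb P^1$, and put
$$w=\theta[\widetilde Y]-[\widetilde Y]\in\Omega^*(W).$$

Since $\widetilde Y$ misses $X'$, we have $w|_{X'}=0$. Also, $\widetilde Y$ meets $P$ transversally in the zero section, whose class is the top Chern class of $N\otimes\mathcal O(1)$. So $w|_P=0$. The projection formula gives $w\cdot[P]=w\cdot[X']=0$.

Now $[X\times1]=F([P],[X'])$, so $w\cdot[X\times1]=0$. Pushing forward along $W\to X$ gives $w|_{X\times1}=0$. This says that $\theta[Y]=[Y]$.

*All cycles.* Let $p:X\times\mathbb P^m\to X$ be the projection, and let $\xi=c_1(\mathcal O(1))$. The powers $1,\xi,\dots,\xi^m$ form a basis of $\Omega^*(X\times\mathbb P^m)$ over $\Omega^*(X)$, and $p_*(x\xi^i)=x\cdot[\mathbb P^{m-i}]$. Since $\theta$ is $\mathbb L$-linear, it commutes with $p_*$.

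Every morphism $Y\to X$ in $\mathcal V$ is a closed immersion followed by such a projection. So $\theta$ fixes all the generators $[Y\to X]$. ∎

**Proposition 6.** *For $X\in\mathcal V$, the map $\vartheta:\Omega^*(X)\to\mathrm{MGL}^{2*,*}(X)$ is injective.*

*Proof.* We write down a ring spectrum that represents $\Omega^*$ on $\mathcal V$. Put $\widehat\Omega^n=\Lambda(\Omega^n|_{\mathcal V})$. By (1),
$$\widehat\Omega^*(U)=\operatorname{colim}_{\overline U}\Omega^*(\overline U),$$
so $\widehat\Omega^*$ is a presheaf of ordinary commutative graded rings on $\mathrm{Sm}$. For $n\ge0$, define a presheaf of simplicial abelian groups by
$$\mathsf{LM}_n(U)=\widehat\Omega^n(U\times\Delta^\bullet),$$
where $\Delta^\bullet$ is the standard algebraic cosimplicial simplex.

By Proposition 3, $\Omega^n|_{\mathcal V}=RE_n$ for a motivic presheaf $E_n$. By Theorem B, $E_n$ is the $\mathbb A^1$-localization of $\widehat\Omega^n$. The $\mathbb A^1$-localization of a presheaf $F$ is the realization $|F(-\times\Delta^\bullet)|$. So $E_n$ is the presheaf of spectra associated with $\mathsf{LM}_n$. This has three consequences.

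1. The simplicial presheaf $\mathsf{LM}_n$ is $\mathbb A^1$-invariant and satisfies Nisnevich excision.
2. For $X\in\mathcal V$, the map $\Omega^n(X)\to\mathsf{LM}_n(X)$ is a weak equivalence.
3. External product with $h\in\Omega^1(\mathbb P^1)$ is an equivalence $E_n\to\omega E_{n+1}$. Indeed, it is one on $\mathcal V$, and $R$ is fully faithful.

Point $\mathsf{LM}_n$ by $0$, and give it the trivial action of the symmetric group. The products $\mathsf{LM}_m\wedge\mathsf{LM}_n\to\mathsf{LM}_{m+n}$ are strictly unital, associative and commutative. Together with the pointed map $h:\mathbb P^1\to\mathsf{LM}_1$, they make $\mathsf{LM}$ a commutative monoid in motivic symmetric $\mathbb P^1$-spectra [J]. In particular, $\mathsf{LM}$ is a commutative ring spectrum in $\mathrm{SH}(k)$.

By items 1 and 3, $\mathsf{LM}$ is levelwise equivalent to a stably fibrant spectrum. So item 2 gives, for $X\in\mathcal V$ and $n\geq0$,
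$$\mathsf{LM}^{2n,n}(X)=\pi_0\mathsf{LM}_n(X)=\Omega^n(X).$$
By construction, these identifications respect products and turn $\mathbb P^1$-suspension into $x\mapsto x\times h$. The suspension isomorphisms on the two sides extend them to negative $n$. We obtain an isomorphism $\mathsf{LM}^{2*,*}\cong\Omega^*$ of presheaves of graded rings on $\mathcal V$.

The classes $c_1(\mathcal O(1))\in\Omega^1(\mathbb P^m)$ define a pointed map $\mathbb P^\infty\to\mathsf{LM}_1$ extending $h$. This is an orientation. Let $r:\mathrm{MGL}\to\mathsf{LM}$ be the ring map provided by (Q5b). The composite
$$\Omega^*\xrightarrow{\ \vartheta\ }\mathrm{MGL}^{2*,*}\xrightarrow{\ r\ }\mathsf{LM}^{2*,*}\cong\Omega^*$$
satisfies the hypothesis of Lemma 5. It is therefore the identity, and $\vartheta$ is injective. ∎

## 7. Proof of Theorem A

Both theories ignore nilpotents, so we work with reduced schemes. Fix $n$, and write $M_p(X)=\mathrm{MGL}'_{p,n}(X)$. Call $X$ *good* if

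* $M_p(X)=0$ for all $p<2n$, and
* $\vartheta:\Omega_n(X)\to M_{2n}(X)$ is an isomorphism.

Smooth projective schemes are good, by Propositions 4 and 6. We show that every quasi-projective $X$ is good by induction on $\dim X$, starting with the empty scheme.

**The smooth case.** Choose a compactification $\overline X$, and put $Z=\overline X\setminus X$. Then $\overline X$ is good, and $Z$ is good by induction. The exact sequence
$$M_p(Z)\to M_p(\overline X)\to M_p(X)\to M_{p-1}(Z)$$
shows that $M_p(X)=0$ for $p<2n$. It also shows that $M_{2n}(X)$ is the cokernel of $M_{2n}(Z)\to M_{2n}(\overline X)$. By (Q4), $\Omega_n(X)$ is the cokernel of $\Omega_n(Z)\to\Omega_n(\overline X)$. So $X$ is good.

**The general case.** Choose a projective resolution $\widetilde X\to X$ that is an isomorphism over a dense open subset $U$. Put $Z=X\setminus U$ and $\widetilde Z=\widetilde X\setminus U$. Then $Z$ and $\widetilde Z$ are good by induction, and $\widetilde X$ is good by the smooth case. The two localization sequences combine into an exact sequence
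$$M_p(\widetilde Z)\to M_p(Z)\oplus M_p(\widetilde X)\to M_p(X)\to M_{p-1}(\widetilde Z).$$
This shows that $M_p(X)=0$ for $p<2n$. For $p=2n$, it shows that the composite
$$\operatorname{coker}\big(\Omega_n(\widetilde Z)\to\Omega_n(Z)\oplus\Omega_n(\widetilde X)\big)\to\Omega_n(X)\xrightarrow{\ \vartheta\ }M_{2n}(X)$$
is an isomorphism.

The first arrow of this composite is surjective. Indeed, by (Q4), $\Omega_n(\widetilde X)$ surjects onto $\Omega_n(U)$, which is the cokernel of $\Omega_n(Z)\to\Omega_n(X)$. Hence both arrows are isomorphisms, and $X$ is good. This proves Theorem A. ∎
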